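\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bl}{\boldsymbol\ell}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
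\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fr}{Frob}

\title{$p$-extensions whose class groups have the largest possible $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu bounded the $p$-rank of the class group of a Galois $p$-extension of $\Q$ or $\F_q(t)$ in terms of its ramification type, and asked whether the bound is sharp. Over $\F_q(t)$ we prove that it is attained for every $p\nmid q$, every finite $p$-group and every ramification type. Over $\Q$, for odd $p$ and every finite $p$-group, we prove that it is attained whenever the multiplicities of the inertia subgroups are divisible by an explicit integer, and that it is attained up to a bounded error whenever these multiplicities are large. The number fields we find occur for a positive proportion of the choices of ramified primes.
\end{abstract}

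\maketitle
\tableofcontents

\section{Introduction}

Genus theory computes the $2$-rank of the narrow class group of a quadratic field from the number of ramified primes. For a general Galois $p$-extension the ramification no longer determines the $p$-rank of the class group, but it still bounds it. In this paper we show that the known bound cannot be lowered for any $p$-group over $\F_q(t)$, nor for any $p$-group of odd order over $\Q$.

Let $k$ be $\Q$, or $\F_q(t)$ with $p\nmid q$. A \emph{ramification type} consists of a finite $p$-group $\Gamma$ and nontrivial cyclic subgroups $I_1,\dots,I_n$ that generate it. Let $\cS_k(\Gamma,\{I_i\})$ be the set of tame Galois extensions $K/k$ with group $\Gamma$ that split completely at $\infty$ and ramify at exactly $n$ primes, with inertia subgroups conjugate to $I_1,\dots,I_n$. Write $\Cl(K)$ for the class group of the integral closure of $\Z$ or $\F_q[t]$ in $K$. Liu \cite[Thm.~1.3]{Liu} proved that every such field satisfies
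\begin{equation}\label{eq:bound}
\dim_{\F_p}\Cl(K)[p]\ \le\ B:=(n-1)|\Gamma|+1-\sum_{i=1}^n\frac{|\Gamma|}{|I_i|}.
\end{equation}
She asked whether \eqref{eq:bound} is sharp within a given type over $\Q$, and left this open for cyclic $\Gamma$. Our first theorem answers the function field form of the question completely.

\begin{theorem}\label{thm:ff}
Let $p\nmid q$ and $r\ge1$. For every ramification type there are infinitely many $K\in\cS_{\F_q(t)}(\Gamma,\{I_i\})$ with
\[
\Cl(K)/p^r\Cl(K)\simeq(\Z/p^r\Z)^{B}.
\]
In particular, equality holds in \eqref{eq:bound}. One can moreover arrange that the $p$-class tower group of $K$ and the free pro-$p$ group of rank $B$ have isomorphic maximal quotients of $p$-class $r$.
\end{theorem}

The \emph{multiplicity} of a subgroup of $\Gamma$ is the number of $I_i$ conjugate to it. We write $d(\Gamma)$ for the generator rank of $\Gamma$.

\begin{theorem}\label{thm:Q}
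Let $p$ be odd and let $(\Gamma,\{I_i\}_{i=1}^n)$ be a ramification type.
\begin{enumerate}
\item Let $r\ge1$, $c=(r+1)|\Gamma|$ and $m=(3p^{3c})^{c-1}$. If every multiplicity is divisible by $m$, then there are infinitely many $K\in\cS_\Q(\Gamma,\{I_i\})$ with $\Cl(K)/p^r\Cl(K)\simeq(\Z/p^r\Z)^B$. In particular, equality holds in \eqref{eq:bound}.
\item If the subgroups of multiplicity at least $2|\Gamma|+2$ generate $\Gamma$, then there are infinitely many $K\in\cS_\Q(\Gamma,\{I_i\})$ with
\[
\dim_{\F_p}\Cl(K)[p]\ge B-2d(\Gamma)|\Gamma|^2 .
\]
\end{enumerate}
In both cases, for large $M$, the number of $n$-tuples of primes up to $M$ that occur as the ramified primes of such a field is $\gg(M/\log M)^n$.
\end{theorem}

The error in (2) is independent of $n$, while $B$ grows linearly with $n$. For cyclic $\Gamma$ with all $I_i=\Gamma$ we have $B=(n-1)(|\Gamma|-1)$, whereas the construction in \cite[Prop.~6.7]{Liu} guarantees rank $n-1$.

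The closest earlier result is due to Koymans and Pagano. They proved \eqref{eq:bound} for multiquadratic fields \cite{KP1}, and they showed in \cite{KP2} that it is attained by fields $\Q(\sqrt{a_1},\dots,\sqrt{a_d})$ with prescribed numbers of prime factors $\omega(a_i)$, provided that $d\le3$ or that $\omega(a_2),\dots,\omega(a_d)$ are even. The divisibility hypothesis in (1) is of the same kind as their parity hypothesis.

\subsection{Minimal ramification}
Boston and Markin \cite{BM} conjectured that a nontrivial finite $p$-group $G$ is a Galois group over $\Q$ with only $d(G)$ ramified primes. For odd $p$, sharpness of \eqref{eq:bound} in \emph{every} type over $\Q$ is equivalent to the tame form of this conjecture (Remark~\ref{rmk:BM}). We do not prove that statement, and we prove nothing over $\Q$ for $p=2$.

Over $\F_q(t)$ we do prove the analogue, for all nilpotent groups of order prime to $q$ (Proposition~\ref{prop:ff}). De Witt \cite{DW} obtained the minimal number of ramified primes for semiabelian $p$-groups and for $p$-groups with $p\mid q-1$. She also states the result for all nilpotent groups, but Bary-Soroker, Entin and Fehm \cite[\S3]{BEF} note that the proof appears incomplete when $p\nmid q-1$. Shusterman \cite{Shu} treats all groups of order prime to $q$ when $q$ is large in terms of the group.

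\subsection{Methods and outline of the paper}
In \S\ref{S:not} we reduce both theorems to realizing certain $p$-groups with prescribed inertia. In \S\ref{S:ff} we do this over $\F_q(t)$ by the Scholz--Reichardt method, with the substitution $t\mapsto t^p$ taking the place of the usual auxiliary primes.

Over $\Q$, the Frobenius elements at the ramified primes are words in the inertia generators, and the coefficients of these words are the arithmetic Milnor numbers \cite{Mor}. In \S\ref{S:dist} we prove that certain Milnor numbers of a set of primes are equidistributed, independently of all information about its proper subsets. The idea of taking differences over a cube of primes, so that lower order terms cancel, is Smith's \cite{Smith} and is also the basis of \cite{KP2}. We combine it with box norms \cite{Gow} and with Poisson summation in Galois cohomology \cite{AO}.

Most Milnor numbers with repeated indices remain out of our control; they resemble the spin symbols of \cite{FIMR}. In \S\ref{S:rel} we cancel them against the ones we can prescribe. This has side effects, which we make periodic by Ramsey's theorem so that they sum to zero. Theorem~\ref{thm:Q} is deduced in \S\ref{S:rank}.

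\section{Notation and preliminaries}\label{S:not}

Subgroups of profinite groups are closed. For a pro-$p$ group $G$, put $P_1(G)=G$ and $P_{d+1}(G)=P_d(G)^p[P_d(G),G]$. We say that $G$ has \emph{$p$-class at most $c$} if $P_{c+1}(G)=1$. The \emph{$p$-class tower group} of $K$ is the Galois group of its maximal unramified pro-$p$ extension in which the primes above $\infty$ split completely. Its abelianization is the $p$-part of $\Cl(K)$. \emph{Standard generators} $\tau,\sigma$ of a tame local Galois group at $v$ are a generator of inertia and a Frobenius lift, so that $\sigma\tau\sigma^{-1}=\tau^{\Nm v}$.

Given a ramification type, let $\cF$ be the free pro-$p$ product of the $I_i$, and let $\cN=\ker(\cF\to\Gamma)$. By the Kurosh subgroup theorem \cite[(4.2.1)]{NSW}, $\cN$ is free of rank $B$. The $p$-class tower group of every $K\in\cS_k(\Gamma,\{I_i\})$ is a quotient of $\cN$ \cite[Thm.~4.3(1)]{Liu}, and this gives \eqref{eq:bound}.

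\begin{lemma}\label{lem:red}
Let $U\subseteq\cN$ be an open normal subgroup of $\cF$. Let $L/k$ be a tame Galois extension with group $\cF/U$, split completely at $\infty$ and unramified outside $n$ primes, whose inertia subgroups are the images of $I_1,\dots,I_n$. Then the fixed field $K$ of $\cN/U$ lies in $\cS_k(\Gamma,\{I_i\})$, and $\cN/U$ is a quotient of its $p$-class tower group.
\end{lemma}

\begin{proof}
Each inertia subgroup injects into $\Gamma$, so $L/K$ is unramified.
\end{proof}

For a finite set $I$, let $F_I$ be the free pro-$p$ group on $x_i$, $i\in I$, with lower central series $\gamma_d$. We embed $F_I$ in $\Z_p\langle\langle X_i:i\in I\rangle\rangle$ by $x_i\mapsto1+X_i$. We write $\fm$ for the maximal ideal of this ring, and $X_w=X_{w_1}\cdots X_{w_d}$ for a word $w$ of length $d$. By the theorems of Magnus and Witt, taking the term of degree $d$ identifies $\gamma_d/\gamma_{d+1}$ with the module $\fL_d$ of homogeneous Lie polynomials of degree $d$, which is a direct summand of the module of all polynomials of degree $d$.

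Fix $c\ge1$ and put $\Pi=P_{c+1}(F_I)$. Then $\Pi\subseteq1+\fm^{c+1}$, and $\Pi$ contains the $p^{c+1-d}$-th powers of the elements of $\gamma_d$ for $d\le c+1$.

\begin{lemma}\label{lem:magnus}
Let $d\le c+1$. If $Y,Y'\in F_I$ are congruent modulo $p^c$ in all degrees less than $d$, then $Y^{-1}Y'\in\gamma_d\Pi$.
\end{lemma}

\begin{proof}
For $0<e<d$, the degree $e$ term of any $W\in Y^{-1}Y'\Pi$ is divisible by $p^{c+1-e}$. If $W\in\gamma_e$, this term lies in $p^{c+1-e}\fL_e$, so $W\in\gamma_{e+1}\Pi$. The lemma follows by induction on $e$.
\end{proof}

\section{Embedding problems over $\F_q(t)$}\label{S:ff}

Let $G$ be a finite nilpotent group of order prime to $q$. Choose distinct primitive polynomials $f_1,\dots,f_n\in\F_q[t]$ with $q^{\deg f_i}\equiv1\bmod|G|$. Here \emph{primitive} means that $f_i$ is irreducible and that $t$ generates $(\F_q[t]/f_i)^\times$. There are infinitely many such choices. By \cite[Thm.~3.35]{LN}, $f_i(t^e)$ is irreducible for every divisor $e$ of $|G|$. This source of simultaneous irreducible values is familiar from work on Hypothesis~H over finite fields \cite{Pol}.

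\begin{proposition}\label{prop:ff}
Let $g_1,\dots,g_n$ generate $G$, and let $k=\F_q(t)$. There is a surjection $\rho:G_k\to G$ that is trivial on the decomposition group at $\infty$, is unramified outside the primes $f_i(t^{|G|})$, and sends suitable standard generators $\tau_i,\sigma_i$ at $f_i(t^{|G|})$ to $g_i$ and $1$.
\end{proposition}

\begin{proof}
We use induction on $|G|$, the case $G=1$ being trivial. Let $Z$ be a central subgroup of prime order $p$, and let $\bar\rho:G_k\to G/Z$ be given by the inductive hypothesis, with primes $Q_i=f_i(t^{|G|/p})$.

At $Q_i$, the assignment $\tau_i\mapsto g_i$, $\sigma_i\mapsto1$ is a local lift of $\bar\rho$, because $\Nm Q_i\equiv1\bmod|G|$. At every other place we choose an unramified local lift. The map $H^2(k,Z)\to\prod_vH^2(k_v,Z)$ is injective \cite[(9.1.16)]{NSW}, so $\bar\rho$ has a global lift $\rho$.

At each finite place, $\rho$ differs from the chosen local lift by a character with values in $Z$, and almost all of these characters are unramified. The group $\prod_{v\ne\infty}\mathcal O_v^\times$ is a direct factor of the id\`ele class group of $k$. Hence a global character agrees with all of them on inertia. After twisting, $\rho$ is unramified at the finite primes other than the $Q_i$, and
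\[
\rho(\tau_i)=g_i,\qquad\rho(\sigma_i)\in Z,\qquad\rho(G_{k_\infty})\subseteq Z .
\]

Now restrict $\rho$ to $G_{k'}$, where $k'=\F_q(u)$ and $u^p=t$. Each $Q_i=f_i(u^{|G|})$ remains prime. Thus $\tau_i,\sigma_i^p$ are standard generators at this prime of $k'$, and they map to $g_i$ and $1$. In particular the restriction is surjective. The extension $k'/k$ has ramification index $p$ at $\infty$, so by Abhyankar's lemma the restriction is unramified there.

Finally, twist by a character $G_{k'}\to G_{\F_q}\to Z$ so that the Frobenius element at $\infty$ becomes trivial. This changes nothing at the primes $f_i(u^{|G|})$, whose degrees are divisible by $p$. Renaming $u$ as $t$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
Apply Proposition~\ref{prop:ff} to $G=\cF/P_{r+1}(\cN)$, with $g_i$ a generator of $I_i$. By Lemma~\ref{lem:red}, we obtain infinitely many $K$ whose $p$-class tower group surjects onto $\cN/P_{r+1}(\cN)$. That group is also a quotient of $\cN$, so its maximal quotient of $p$-class $r$ is $\cN/P_{r+1}(\cN)$. Abelianizing gives the assertion about $\Cl(K)$.
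\end{proof}

\section{Distribution of Frobenius elements at ramified primes}\label{S:dist}

From now on $p$ is odd and $c\ge1$ is fixed. Put $R=\Z/p^c\Z$ and $k_0=\Q(\mu_{p^{2c}})$, and let $\cP$ be the set of primes $\ell\le M$ with $\ell\equiv1\bmod p^{2c}$. The symbol $\E$ denotes an average, and $o(1)$ refers to $M\to\infty$. We will use twice that
\begin{equation}\label{eq:binom}
\binom{p^{2c}}{j}\equiv0\bmod p^c\qquad(1\le j\le c).
\end{equation}

\subsection{A large sieve}
The proof of the next lemma is a standard duality argument, as in \cite{DK}. See \cite{LOS} for much stronger results.

\begin{lemma}\label{lem:sieve}
Fix $C\ge1$ and $\varepsilon>0$. Consider the nontrivial irreducible characters $\chi$ of $G_{k_0}$ that factor through a Galois $p$-extension of $k_0$ of degree at most $C$, unramified outside $p$ and at most $C$ primes of $\cP$. There is a set of $(\log M)^{O(1)}$ primes of $\cP$ such that, for large $M$, every such $\chi$ unramified at these primes satisfies
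\[
\Big|\sum_{\Nm\fl\le M}\chi(\Fr_\fl)\Big|\le\varepsilon M/\log M .
\]
\end{lemma}

\begin{proof}
Put $\chi(\fl)=\chi(\Fr_\fl)$ at unramified primes and $\chi(\fl)=0$ at ramified ones. Extend $\chi$ to a multiplicative function supported on squarefree ideals.

For $\chi\ne\chi'$, the series $\sum\chi(\fn)\overline{\chi'(\fn)}\Nm\fn^{-s}$ is $L(s,\chi\overline{\chi'})$ times a function that is holomorphic and $O(1)$ on $\Re s\ge3/4$. Since $p$-groups are monomial, this $L$-function is a product of boundedly many $L$-functions of nontrivial Hecke characters, over fields of bounded degree, with discriminants and conductors $M^{O(1)}$. The convexity bound therefore gives an integer $a$ such that
\[
\sum_\fn\chi(\fn)\overline{\chi'(\fn)}e^{-\Nm\fn/M^a}\ll M^{3a/4+O(1)}\ll M^{a-1}.
\]
For $\chi=\chi'$ the sum is $\ll M^a(\log M)^{O(1)}$.

Suppose that $\chi_1,\dots,\chi_J$ violate the inequality of the lemma. Taking $a$-th powers, the sum of $\chi_j(\fn)$ over the products $\fn$ of $a$ distinct primes of norm at most $M$ has absolute value $\gg(M/\log M)^a$. For suitable $|\eta_j|=1$, the Cauchy--Schwarz inequality gives
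\[
J\Big(\frac M{\log M}\Big)^a\ll\sum_{\Nm\fn\le M^a}\Big|\sum_j\eta_j\chi_j(\fn)\Big|\ll M^a\big(J(\log M)^{O(1)}+J^2/M\big)^{1/2}.
\]
Hence $J\le(\log M)^{O(1)}$. Discard the primes of $\cP$ at which some violating character ramifies. A remaining violating character would be unramified outside $p$. There are finitely many characters of that kind, and they satisfy the inequality for large $M$ by Chebotarev's theorem.
\end{proof}

\subsection{Presentations and a mean value}
Let $G_\cP$ be the Galois group of the maximal pro-$p$ extension of $\Q$ unramified outside $\cP$. For $\ell\in\cP$, fix standard generators $\tau_\ell,\sigma_\ell$ of the local pro-$p$ Galois group such that $\sigma_\ell$ acts trivially on the maximal $p$-subextension of $\Q(\mu_\ell)$.

A \emph{marking} is a choice of $(g_\ell,b_\ell)\in G_\cP\times\Z_p^\times$ for every $\ell$. We give the set of markings its Haar probability measure. Put $t_\ell=g_\ell\tau_\ell^{b_\ell}g_\ell^{-1}$ and $s_\ell=g_\ell\sigma_\ell g_\ell^{-1}$. The map $F_\cP\to G_\cP$, $x_\ell\mapsto t_\ell$, is surjective. For any lifts $y_\ell\in F_\cP$ of the $s_\ell$, its kernel is normally generated by the local relators $x_\ell^\ell y_\ell x_\ell^{-1}y_\ell^{-1}$; see \cite[\S11.4]{Koch} or \cite[Thm.~4.1]{Liu}. We choose such lifts for each marking.

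For $\bl=(\ell_i)\in\cP^I$, $i\in I$ and a nonempty word $w$ in $I$, the \emph{Milnor number} $\mu(w;i)\in R$ is the coefficient of $X_{\ell_{w_1}}\cdots X_{\ell_{w_d}}$ in $y_{\ell_i}$, reduced modulo $p^c$. Its \emph{support} is the set consisting of $i$ and the letters of $w$. It depends only on the primes indexed by its support. The choice of $\sigma_\ell$ gives $\mu(i;i)=0$.

Suppose that the $\ell_i$ are distinct. Let $Y_i\in F_I$ be the image of $y_{\ell_i}$ under the map that sends each $x_{\ell_j}$ to $x_j$ and the other generators to $1$. The coefficients of $Y_i$ modulo $p^c$ are the $\mu(w;i)$. For a tuple $h=(h_i)$ in a finite $p$-group, let $Y_i(h)$ be the image of $Y_i$ under $x_j\mapsto h_j$. The presentation gives the following lemma at once.

\begin{lemma}\label{lem:hom}
Let $H$ be a finite $p$-group of exponent dividing $p^{2c}$, and let $h\in H^I$. There is at most one homomorphism $\rho:G_\cP\to H$ unramified outside the $\ell_i$ with $\rho(t_{\ell_i})=h_i$ for all $i$, and it satisfies $\rho(s_{\ell_i})=Y_i(h)$. It exists if $Y_i(h)$ commutes with $h_i$ for all $i$.
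\end{lemma}

\begin{proposition}\label{prop:mean}
Let $H$ be a finite $p$-group of exponent dividing $p^{2c}$, generated by $h=(h_s)_{s\in S}$. For each $s$, let $f_s:H\to\C$ be a class function supported on elements that commute with $h_s$. Suppose that there are distinct $s_0,s_1\in S$ such that:
\begin{enumerate}
\item the normal closure $V$ of $h_{s_1}$ is abelian and has a complement, and $f_{s_1}$ factors through $H/V$;
\item there are $z\in V$, central in $H$, and $\zeta\ne1$ with $f_{s_0}(zg)=\zeta f_{s_0}(g)$ for all $g\in H$.
\end{enumerate}
Then the average of $\prod_sf_s(Y_s(h))$ over all markings and all $\bl\in\cP^S$ with distinct entries is $o(1)$.
\end{proposition}

\begin{proof}
Let $\cC_s$ be the set of generators of conjugates of $\langle h_s\rangle$. A homomorphism $\rho$ with $\rho(\tau_{\ell_s})\in\cC_s$ for all $s$ is surjective, so for a random marking the elements $\rho(t_{\ell_s})$ are independent and uniform in the $\cC_s$. By Lemma~\ref{lem:hom}, for fixed $\bl$ the average over markings is $\prod_s|\cC_s|^{-1}$ times
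\begin{equation}\label{eq:count}
\sum_\rho\ \prod_s\mathbf 1[\rho(\tau_{\ell_s})\in\cC_s]\,f_s(\rho(\sigma_{\ell_s})),
\end{equation}
where $\rho:G_\Q\to H$ runs over the homomorphisms unramified outside $\bl$.

Fix the primes $\ell_s$ with $s\ne s_1$, and let $\Sigma$ consist of these primes, $p$ and $\infty$. We vary $\ell=\ell_{s_1}$. For a contributing $\rho$, the reduction $\bar\rho:G_\Q\to H/V$ is surjective and unramified at $\ell$. There are boundedly many such $\bar\rho$, and we fix one. It makes $V$ a Galois module, and through the complement its lifts correspond to cocycles with values in $V$. Cohomologous cocycles give conjugate lifts.

The contribution of $\bar\rho$ to \eqref{eq:count} is thus the number of coboundaries times $\sum_{a\in H^1(\Q,V)}\prod_vw_v(a_v)$. Here $w_{\ell_s}$ is the factor displayed in \eqref{eq:count}, and every other $w_v$ is the indicator function of the unramified classes. Let $V'=\Hom(V,\mu_{p^{2c}})$, and view $\mu_{p^{2c}}$ in $\C^\times$. The Poisson formula \cite[\S2]{AO}, which combines Poitou--Tate duality with the Greenberg--Wiles formula, states that
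\[
\sum_{a\in H^1(\Q,V)}\prod_vw_v(a_v)=\frac{|H^0(\Q,V)|}{|H^0(\Q,V')|}\sum_{b\in H^1(\Q,V')}\prod_v\widehat w_v(b_v),
\]
where $\widehat w_v(b_v)=|H^0(\Q_v,V)|^{-1}\sum_{a_v}w_v(a_v)\langle a_v,b_v\rangle$ and the bracket is the local Tate pairing.

We compute $\widehat w_\ell$. It vanishes unless $f_{s_1}(\bar\rho(\Fr_\ell))\ne0$. In that case $\Fr_\ell$ centralizes every conjugate of $h_{s_1}$, so it acts trivially on $V$ and on $V'$. Since $w_\ell$ is invariant under translation by unramified classes, $\widehat w_\ell$ is supported on unramified classes. For these $\widehat w_\ell(b_\ell)=\Xi_b(\Fr_\ell)$, where
\[
\Xi_b(g)=f_{s_1}(\bar\rho(g))\sum_{x\in\cC_{s_1}}b(g)(x)\qquad(g\in G_{k_0}).
\]
The normalization of $\tau_\ell$ does not matter here, and $\Xi_b$ is invariant under conjugation by $G_\Q$, because $\cC_{s_1}$ is stable under $H$ and under $\Z_p^\times$.

So only the classes $b$ unramified outside $\Sigma$ contribute. Their number is bounded, because $V'$ is an iterated extension of copies of $\mu_p$. Up to a bounded factor independent of $\ell$, the contribution of $\bar\rho$ is
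\[
\sum_bW(b)\,\Xi_b(\Fr_\ell),\qquad W(b)=\prod_{v\in\Sigma}\widehat w_v(b_v)=O(1).
\]
We have $W(0)=0$. Indeed, at $v=\ell_{s_0}$, translation by the unramified class $\sigma_v\mapsto z$ multiplies $w_v$ by $\zeta$, so $\sum_{a_v}w_v(a_v)=0$.

Now let $b\ne0$, and let $L$ be the compositum of $k_0$ with the field cut out by $\bar\rho$. Complex conjugation is central in $\Gal(L/\Q)$ and acts on $V'$ by $-1$. As $p$ is odd, $H^1(\Gal(L/\Q),V')=0$. Hence $b(G_L)$ is a nonzero submodule of $V'$. Each $x\in\cC_{s_1}$ generates the module $V$, so $\delta\mapsto b(\delta)(x)$ is a nontrivial character of $G_L$. Since $b(\delta g)(x)=b(\delta)(x)\,b(g)(x)$ for $\delta\in G_L$, the function $\Xi_b$ has mean zero on $G_{k_0}$.

It also factors through a $p$-extension of $k_0$ of bounded degree, unramified outside $\Sigma$. It is therefore a bounded linear combination of characters as in Lemma~\ref{lem:sieve}. Its average over $\ell$ is $O(\varepsilon)$ unless $\Sigma$ contains a discarded prime, and that happens for a proportion $o(1)$ of the choices of the fixed primes. Since $\varepsilon$ is arbitrary, the proposition follows.
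\end{proof}

\subsection{Equidistribution of Milnor numbers}
Let $T$ be a finite set. A \emph{cube} is an element $\bl\in\cP^{T\times\{0,1\}}$. Its vertices are the tuples $\bl^\omega=(\ell_{j,\omega_j})_{j\in T}$ for $\omega\in\{0,1\}^T$. Suppose that we are given a finite list of pairs $(\phi,J)$, with $\phi:\cP^T\to R$ and $\emptyset\ne J\subseteq T$. Call a cube \emph{balanced} if, for each pair, the sum of $(-1)^{|\omega|}\phi(\bl^\omega)$ vanishes over every face on which exactly the coordinates in $J$ vary.

For $u:\cP^T\to\C$, let $u^\omega$ be $u$ or $\bar u$ according as $|\omega|$ is even or odd, and put
\[
\Theta(u)=\E\Big(\mathbf 1[\bl\text{ is balanced}]\prod_\omega u^\omega(\bl^\omega)\Big),\qquad
\|u\|=\sup\Big|\E\Big(u\prod_{j\in T}e_j\Big)\Big| .
\]
The supremum is over functions $e_j$ on $\cP^T$ with $|e_j|\le1$ that do not depend on the coordinate $j$.

\begin{lemma}\label{lem:box}
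We have $\|u\|^{2^{|T|}}\le C\,\Theta(u)$, where $C$ depends only on $|R|$, $|T|$ and the length of the list.
\end{lemma}

\begin{proof}
Write $T=\{1,\dots,d\}$. For $0\le k\le d$, define $\Theta_k$ as we defined $\Theta$, but with only the first $k$ coordinates doubled, with $u\prod_{j>k}e_j$ in place of $u$, and using only the pairs with $J\subseteq\{1,\dots,k\}$.

In $\Theta_{k-1}$, fix all the variables except $\ell_k$. The factors coming from $e_k$ are then constant. Sort the primes $\ell_k$ into boundedly many classes, according to the alternating sums of $\phi$ over the faces in the directions $J\setminus\{k\}$, for all pairs with $\max J=k$. Two primes satisfy the new balancing conditions in $\Theta_k$ exactly when they lie in the same class. The Cauchy--Schwarz inequality, applied to the fixed variables and to the classes, gives $|\Theta_{k-1}|^2\le C\Theta_k$. Iterating proves the lemma.
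\end{proof}

For a finite set $J$, let $\fM(J)$ be the free $R$-module on the monomials $X_w$ in which $w$ is an ordering of $J$. Let $\fL(J)\subseteq\fM(J)$ be the span of the Lie monomials in which each $X_j$, $j\in J$, occurs once. For $2\le|T|\le c+1$ and $k\in T$, define functions on $\cP^T$ by
\[
O_k=\sum_{w\text{ orders }T\setminus\{k\}}\mu(w;k)X_w,\qquad D_k=\sum_{w\text{ orders }T}\mu(w;k)X_w .
\]
Let $\lambda_k$ be a character of $\fM(T\setminus\{k\})$ for each $k\in T$, and let $i\in T$. A \emph{test function} is a function of one of the following forms.
\begin{itemize}
\item[(A)] $u=\prod_k\lambda_k(O_k)$, where $\lambda_i$ is nontrivial on $\fL(T\setminus\{i\})$.
\item[(B)] $u=\mathbf 1[\mu(i;k)=0\text{ for all }k\in T]\,\lambda(D_i)\prod_k\lambda_k(O_k)$, where $|T|\le c$ and $\lambda$ is a character of $\fM(T)$ that is nontrivial on $\fL(T)$.
\end{itemize}

\begin{proposition}\label{prop:random}
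One can choose a marking for each $M$ so that $\|u\|=o(1)$ for every test function $u$.
\end{proposition}

\begin{proof}
Let $S=T\times\{0,1\}$. For each $u$ we give a list of pairs, a group $H$ generated by elements $h_s$, and class functions $f_s$, such that the summand of $\Theta(u)$ equals $\prod_sf_s(Y_s(h))$ on every cube with distinct entries.

\emph{Type} (A). Take the quotient of $R\langle X_j:j\in T\rangle$ by all monomials that have a repeated letter or have degree at least $|T|$. Let $H$ be generated by the units $h_{j,\epsilon}=1+(-1)^\epsilon X_j$. If $g\equiv1+\eta\bmod(X_k)$ with $\eta\in\fM(T\setminus\{k\})$, put $f_{k,\epsilon}(g)=\lambda_k((-1)^\epsilon\eta)$. Otherwise put $f_{k,\epsilon}(g)=0$.

The list consists of the pairs $(\mu(w;k),J)$, where $w$ orders a nonempty proper subset $J$ of $T\setminus\{k\}$. For any $w$ ordering a nonempty $J\subseteq T\setminus\{k\}$, the coefficient of $X_w$ in $Y_{k,\epsilon}(h)$ is the alternating sum of $\mu(w;k)$ over the coordinates in $J$, taken with $\omega_k=\epsilon$. This gives the required identity.

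\emph{Type} (B). Use variables $X_j$ for $j\ne i$, and two variables $X_{i,0},X_{i,1}$ for the index $i$. Divide by all monomials in which an index of $T$ is repeated. Let $H$ be generated by $h_{j,\epsilon}=1+(-1)^\epsilon X_j$ for $j\ne i$, and $h_{i,\epsilon}=1+X_{i,\epsilon}$. For $k\ne i$, let $f_{k,\epsilon}(g)$ be the indicator of $g\equiv1\bmod(X_k)$. If $g\equiv1+\eta\bmod(X_{i,1-\epsilon})$ with $\eta\in\fM(T)$, where we read $X_{i,\epsilon}$ as $X_i$, put $f_{i,\epsilon}(g)=\lambda((-1)^\epsilon\eta)$. Otherwise put $f_{i,\epsilon}(g)=0$.

The list consists of the pairs $(\mu(w;k),J)$ such that $w$ has no repeated letter, the set $J$ of its letters other than $i$ is nonempty, and either $k\ne i$ and $k$ does not occur in $w$, or $k=i$ and $w$ has length less than $|T|$. A cube is balanced exactly when the coefficients required to vanish by the $f_s$ do vanish, apart from those of the single letters $X_{i,\epsilon}$. These last coefficients are the numbers $\mu(i;k)$ at the vertices, and the indicator in $u$ accounts for them. When all the conditions hold, the alternating sum of each $O_k$ over the cube is zero, and the factors $\lambda(D_i)$ multiply to $f_{i,0}(Y_{i,0}(h))f_{i,1}(Y_{i,1}(h))$. This gives the identity.

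We check the hypotheses of Proposition~\ref{prop:mean} in both cases. The exponent of $H$ divides $p^{2c}$ by \eqref{eq:binom}. Each $f_s$ is a class function, because terms of top degree are central. If $f_s(g)\ne0$, then $g-1$ annihilates $h_s-1$ on both sides, so $g$ commutes with $h_s$.

Choose $j\in T\setminus\{i\}$, and put $s_0=(i,0)$ and $s_1=(j,0)$. The ideal $(X_j)$ has square zero, so $V\subseteq1+(X_j)$ is abelian. The generators with index different from $j$ generate a complement, and $f_{s_1}$ factors through $H/V$. Finally, take a Lie monomial $\xi$ in $\fL(T\setminus\{i\})$ on which $\lambda_i$ is nontrivial in case (A), or in $\fL(T)$ on which $\lambda$ is nontrivial in case (B). The corresponding commutator of the elements $h_{k,0}$ is $z=1+\xi$. It is central, and it lies in $V$ because it involves $h_{j,0}$. So hypothesis (2) holds as well.

Cubes with a repeated entry contribute $o(1)$ to $\Theta(u)$. Hence $\Theta(u)$ differs by $o(1)$, uniformly in the marking, from a quantity whose mean over markings is $o(1)$. Also $\Theta(u)\ge0$, and there are finitely many test functions. So some marking makes all the $\Theta(u)$ equal to $o(1)$, and Lemma~\ref{lem:box} completes the proof.
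\end{proof}

\section{Prescribing the local relators}\label{S:rel}

\subsection{Configurations}
Fix markings as in Proposition~\ref{prop:random}. Let $M$ run through any sequence tending to infinity, and let $\mathbf P$ be the ultraproduct of the sets $\cP$ along a nonprincipal ultrafilter. Each $\mathbf P^I$ carries the Loeb probability measure, which gives an ultraproduct of subsets the limit of their densities. These measures satisfy Fubini's theorem: one may integrate first over the coordinates in a subset of $I$ and then over the rest. We follow the treatment of hypergraphs by Elek and Szegedy \cite{ES}, to whom the argument for Lemma~\ref{lem:move}(1) below is essentially due.

Index sets are linearly ordered from now on, and a subset of size $d$ is identified with $\{1,\dots,d\}$ by its order. For $1\le|T|\le c+1$, let $v_T$ be the list of all Milnor numbers with support $T$ whose word has length at most $c$. It is a function on $\mathbf P^T$ with finitely many values.

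For $|T|\ge2$, let $\mathcal B_T$ be the $\sigma$-algebra on $\mathbf P^T$ generated by the measurable functions that omit a coordinate. Put
\[
\pi_T(v)=\Pr(v_T=v\mid\mathcal B_T),\qquad\cD_T=\{v:\pi_T(v)>0\}.
\]
Then $\cD_T$ is $\mathcal B_T$-measurable, and $v_T\in\cD_T$ almost surely.

A \emph{configuration} on $I$ is a system of values of all the $v_T$ and $\cD_T$, for $T\subseteq I$, that is taken on a subset of $\mathbf P^I$ of positive measure. Configurations exist, and they restrict to configurations on subsets of $I$. The values $v_T$ in a configuration are those of actual tuples of distinct primes. By Lemma~\ref{lem:magnus}, they determine each $Y_i$ modulo $\Pi$.

\begin{lemma}\label{lem:move}
Let a configuration on $I$ be given, and let $2\le d\le c+1$. Below, $T$ denotes a subset of $I$ of size $d$.
\begin{enumerate}
\item Choose any $v'_T\in\cD_T$ for each $T$. Then some configuration has these values and has the original $v_J$ for all $|J|<d$.
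\item Given $\xi_k\in\fL(T\setminus\{k\})$ for $k\in T$, some $v'_T\in\cD_T$ has $O'_k=O_k+\xi_k$ for all $k$.
\item Suppose that $d\le c$, $i\in T$, and $\mu(i;k)=0$ for all $k\in T$. Given $\xi\in\fL(T)$, some $v'_T\in\cD_T$ has $D'_i=D_i+\xi$ and $O'_k=O_k$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that the $v_J$ with $|J|<d$, and the $\cD_T$, take their given values. It has positive measure. We claim that
\[
\E\Big(\mathbf 1_{\mathcal E}\prod_T\mathbf 1[v_T=v'_T]\Big)=\E\Big(\mathbf 1_{\mathcal E}\prod_T\pi_T(v'_T)\Big).
\]
Replace the factors one at a time. Once the coordinates outside $T$ are fixed, every factor other than $\mathbf 1[v_T=v'_T]$ is $\mathcal B_T$-measurable, so Fubini's theorem justifies the replacement. The right side is positive, and this proves (1).

By Proposition~\ref{prop:random}, $\E(u\mid\mathcal B_T)=0$ for each test function $u$, since the products $\prod e_j$ span a dense subspace of $L^2(\mathcal B_T)$. By Fourier inversion and type (A), the conditional law of $(O_k)_k$ is almost surely invariant under translation by $\prod_k\fL(T\setminus\{k\})$. This proves (2). By type (B), the conditional law of $(D_i,(O_k)_k)$, restricted to the event that all $\mu(i;k)$ vanish, is almost surely invariant under translation of $D_i$ by $\fL(T)$. This proves (3).
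\end{proof}

Call a configuration \emph{unlinked} if $\mu(j;i)=0$ for all $i,j\in I$. Parts (1) and (2) with $d=2$ show that unlinked configurations exist on every $I$.

\subsection{Two ways to correct a configuration}
A \emph{colouring} of $I$ is a surjection $\kappa:F_I\to F_C$, where $C$ is a finite set. We extend it to the power series rings and put $N=\ker(\kappa:F_I\to F_C)$. An index $j$ \emph{has colour} $a\in C$ if $\kappa(x_j)=x_a$; some indices may have no colour. The colouring is \emph{ample} if every colour is taken by at least $c+2$ indices.

In a given configuration, we say that $i$ is \emph{$d$-good} if $Y_i\in\gamma_d[N,N]\Pi$, and \emph{weakly $d$-good} if $Y_i\in\gamma_dN\Pi$. By Lemma~\ref{lem:magnus}, these properties depend only on the Milnor numbers of length less than $d$. In an unlinked configuration every index is $2$-good.

Fix $2\le d\le c$. For $Y\in F_I$, define $\partial_iY$ by $Y=1+\sum_i(\partial_iY)X_i$. Let $\alpha_i$ be the degree $d-1$ part of $\kappa(\partial_iY_i)$, reduced modulo $p^c$. It is a linear function of the numbers $\mu(wi;i)$ with $w$ of length less than $d$.

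\begin{lemma}\label{lem:step}
Let $\kappa$ be ample and let $I_0\subseteq I$. Suppose that, in some unlinked configuration, every $i\in I_0$ is weakly $d$-good, and every $i\notin I_0$ is $d$-good with $\alpha_i=0$. Then, in some unlinked configuration, every $i\in I_0$ is weakly $(d+1)$-good and every $i\notin I_0$ is $(d+1)$-good.
\end{lemma}

\begin{proof}
Let $i\notin I_0$. We first show that
\begin{equation}\label{eq:W}
Y_i\in W_i\,\gamma_{d+1}[N,N]\Pi,
\end{equation}
where $W_i\in\gamma_d$ and its degree $d$ term is a combination of Lie monomials in $d$ distinct variables other than $X_i$.

Let $\Lambda$ be the kernel of the map induced by $\kappa$ on linear forms. Each element of $\Lambda$ is the linear term of an element of $N$. Let $\fN\subseteq\fL_d$ be spanned by the Lie monomials in linear forms that have at least two entries in $\Lambda$. A commutator with two entries in $N$ lies in $[N,N]$, so the elements of $\fN$ come from $\gamma_d\cap[N,N]$.

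Write $Y_i\in Y[N,N]\Pi$ with $Y\in\gamma_d$, and let $\xi\in\fL_d$ be the degree $d$ term of $Y$. The map $\kappa\partial_i$ is a crossed homomorphism on $F_I$. It is additive on $N$, so it kills $[N,N]$, and it maps $\Pi$ into $\fm^c$. Since $\alpha_i=0$, the degree $d-1$ part of $\kappa(\partial_iY)$ is divisible by $p^{c+1-d}$.

Choose an index $j(a)\ne i$ of each colour $a$, and a combination $X^*$ of the $X_{j(a)}$ with $X_i-X^*\in\Lambda$. Expand $\xi$ in the variables $X_j$ ($j\ne i$) and $X_i-X^*$. By the Jacobi identity,
\[
\xi\equiv\xi_0+\sum_{u\in C^{d-1}}c_u\,[X_{j(u_1)},[\dots,[X_{j(u_{d-1})},X_i-X^*]\dots]]\pmod\fN,
\]
where $\xi_0$ does not involve $X_i$. The degree $d-1$ part of $\kappa(\partial_iY)$ is then $\sum_uc_uX_u$. Hence each $c_u$ is divisible by $p^{c+1-d}$, and the sum over $u$ comes from $\Pi$.

Suppose that a Lie monomial in $\xi_0$ contains some $X_j$ at least twice. Write it as $\beta(X_j,X_j)$, with $\beta$ bilinear in two of these entries. By ampleness, each colour has two indices that differ from $i$ and do not occur in the monomial. Using them, choose linear forms $X',X''$ in disjoint sets of variables, both congruent to $X_j$ modulo $\Lambda$. Then
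\[
\beta(X_j,X_j)\equiv\beta(X',X_j)+\beta(X_j,X'')-\beta(X',X'')\pmod\fN,
\]
and every monomial on the right has more distinct variables than the one on the left. Repeating this proves \eqref{eq:W}.

For $i\in I_0$, \eqref{eq:W} holds with $N$ in place of $[N,N]$. Indeed, we may now change each entry of a Lie monomial by an element of $\Lambda$. By ampleness, the $d$ entries can be rewritten in $d$ disjoint sets of variables that avoid $X_i$.

Write the degree $d$ term of $W_i$ modulo $p^c$ as $\sum_T\xi_{T,i}$, where $T$ runs over the sets of size $d+1$ containing $i$, and $\xi_{T,i}\in\fL(T\setminus\{i\})$. Use Lemma~\ref{lem:move}(1) and (2) to subtract $\xi_{T,i}$ from $O_i$, for all $T$ and $i\in T$ at once. The only Milnor numbers of length at most $d$ whose support has size $d+1$ are the coefficients of the $O_i$. So the new $Y_i$ is congruent to $W_i^{-1}Y_i$ modulo $p^c$ in degrees at most $d$, and Lemma~\ref{lem:magnus} completes the proof.
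\end{proof}

It remains to make the $\alpha_i$ vanish. Take an unlinked configuration, a set $U$ of $d-1$ coloured indices, and an index $i\notin U$. Write $\alpha_i=\sum_u\alpha_{i,u}X_u$. Let $\alpha_i^U$ be the part of this sum in which $u$ lists the colours of $U$, with multiplicity, in some order. For each such $u$, fix an ordering $w=w(u)$ of $U$ whose sequence of colours is $u$, independently of $i$. Put $T=U\cup\{i\}$ and
\begin{equation}\label{eq:xi}
\xi=-\sum_u\alpha_{i,u}\,[X_{w_1},[\dots,[X_{w_{d-1}},X_i]\dots]]\in\fL(T).
\end{equation}
To \emph{correct $i$ through $U$} is to replace $v_T$ by a value $v'_T$ given by Lemma~\ref{lem:move}(3) for this $\xi$. The only monomial of the bracket that ends in $X_i$ is $X_wX_i$. So the correction has the following effects.
\begin{itemize}
\item It preserves all Milnor numbers of length less than $d$, and every $\alpha_k$ with $k\notin T$.
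\item It subtracts $\alpha_i^U$ from $\alpha_i$.
\item For $k\in U$, it changes $\alpha_k$ by an amount that we do not control. This amount is determined by $v_T$, $v'_T$, the position of $k$ in $T$, and the ordered list $(\kappa(x_j))_{j\in T}$.
\end{itemize}
By Lemma~\ref{lem:move}(1), corrections on distinct sets $T$ can be made simultaneously. Their effects add.

\subsection{Good configurations}

\begin{proposition}\label{prop:almost}
Let $\kappa$ be ample, and let $I_0$ consist of $c$ indices of each colour. There is a configuration with $Y_i\in[N,N]\Pi$ for $i\notin I_0$, and $Y_i\in N\Pi$ for $i\in I_0$.
\end{proposition}

\begin{proof}
Start from an unlinked configuration, and take $d=2,\dots,c$ in turn. For each multiset of $d-1$ colours choose one set $U\subseteq I_0$ with those colours. Correct every $i\notin I_0$ through every chosen $U$. Then $\alpha_i=0$ for $i\notin I_0$, and Lemma~\ref{lem:step} applies. At the end, use $\gamma_{c+1}\subseteq\Pi$.
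\end{proof}

Write $[e]=\{1,\dots,e\}$, and put $s=3p^{3c}$ and $m=s^{c-1}$.

\begin{proposition}\label{prop:exact}
Let $e\ge1$, and colour $I=[e]\times[m]$ by the first coordinate. There is a configuration with $Y_i\in[N,N]\Pi$ for every $i\in I$.
\end{proposition}

\begin{proof}
Products are ordered lexicographically. We show by induction on $d=2,\dots,c+1$ that, for \emph{every} $e$, there is an unlinked configuration on $[e]\times[s^{d-2}]$ in which all indices are $d$-good. This is known for $d=2$. Assume it for some $d\le c$, put $h=s^{d-2}$, and fix $e$.

\emph{Step 1: a homogeneous configuration.} Apply the hypothesis with a very large number of colours, and call the colour classes \emph{blocks}. The number of possible configurations on a union of at most $c+1$ blocks is bounded independently of the number of colours. By Ramsey's theorem there are $es$ blocks such that, for each $r\le c+1$, the restrictions to the unions of any $r$ of them coincide.

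Keep only these blocks, and merge them into $e$ colours of $s$ consecutive blocks each. The index set is now $[e]\times[s]\times[h]$. The map of free groups that deletes the other blocks carries the old $N$ into the new one, so all indices remain $d$-good.

Let $i=(a,b,x)$. The coefficient $\alpha_{i,u}$ is the sum of $\mu(wi;i)$ over the words $w$ with sequence of colours $u$. By homogeneity, each term depends only on the last coordinates of the indices involved and on the order relations among their blocks. The number of words with a given pattern of this kind is $\binom{b-1}{r}\binom{s-b}{r'}$ times an integer independent of $b$, for some $r,r'<c$. By \eqref{eq:binom} and Vandermonde's identity, $\alpha_{(a,b,x)}$ is periodic in $b$ with period $p^{2c}$.

\emph{Step 2: the corrections.} Cut $[s]$ into three intervals of length $p^{3c}$, labelled by $\nu\in\Z/3\Z$. Say that $(a,b,x)$ lies in \emph{zone} $\nu$ if $b$ lies in interval $\nu$. For each $\nu$ and each multiset of $d-1$ colours, choose one set $U$ in zone $\nu+1$ with those colours. Correct every $i$ in zone $\nu$ through every such $U$. A set $T=U\cup\{i\}$ meets exactly two zones, and these determine $\nu$, $i$ and $U$. So the sets $T$ are distinct, and the corrections can be made simultaneously.

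Fix $\nu$, $U$, $a$ and $x$, and let $b$ run through interval $\nu$. The block of $i=(a,b,x)$ keeps the same position relative to the blocks that meet $U$. Hence $v_T$ and $\cD_T$ do not depend on $b$. The element $\xi$ in \eqref{eq:xi} has period $p^{2c}$ in $b$, so we may choose $v'_T$ with the same period. For $k\in U$, the uncontrolled changes of $\alpha_k$ then run through exactly $p^c$ full periods, and their sum is zero modulo $p^c$.

Thus only the intended effects remain, and $\alpha_i=0$ for every $i$. The colouring is ample, so Lemma~\ref{lem:step} with $I_0=\emptyset$ completes the induction.
\end{proof}

\section{$p$-rank of class groups of $p$-extensions of $\Q$}\label{S:rank}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
In case (2) put $r=1$. In both cases let $c=(r+1)|\Gamma|$. Replacing the $I_i$ by conjugates changes neither $\cS_\Q(\Gamma,\{I_i\})$ nor $B$. So we may assume that conjugate $I_i$ are equal, and we choose the same generator for equal subgroups. Put
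\[
G=\cF/\cN^{p^r}[\cN,\cN],\qquad A=\cN/\cN^{p^r}[\cN,\cN]\simeq(\Z/p^r\Z)^B .
\]
Let $g_i\in G$ be the chosen generator of the $i$-th free factor, and let $g=(g_i)$ and $I=[n]$. The group $\Gamma$ has $p$-class at most $|\Gamma|$, and $A$ is a module over the local ring $(\Z/p^r\Z)[\Gamma]$, which has length $r|\Gamma|$. So $G$ has $p$-class at most $c$, and the map $F_I\to G$, $x_i\mapsto g_i$, kills $\Pi$.

(1) Divide $I$ into colour classes of size $m$ on each of which the image of $g_i$ in $\Gamma$ is constant. Then $N$ maps into the abelian group $A$, so $[N,N]\Pi$ maps to $1$. Every tuple of distinct primes with the Milnor numbers given by Proposition~\ref{prop:exact} therefore has $Y_i(g)=1$ for all $i$. By Lemma~\ref{lem:hom}, there is a $G$-extension of $\Q$ unramified outside this tuple, with inertia subgroups $\langle g_i\rangle$. It is tame, and it is totally real because $|G|$ is odd. Lemma~\ref{lem:red} gives a field $K\in\cS_\Q(\Gamma,\{I_i\})$ whose class group surjects onto $A$. By \eqref{eq:bound}, $\Cl(K)/p^r\Cl(K)\simeq A$.

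(2) Among the chosen generators of the subgroups of multiplicity at least $c+2$, select $d(\Gamma)$ that generate $\Gamma$, and use them as the set $C$ of colours. Let $\kappa(x_i)=x_a$ if $g_i$ maps to $a\in C$. For any other $i$, let $\kappa(x_i)$ be any preimage in $F_C$ of the image of $g_i$ in $\Gamma$. This colouring is ample, and again $N$ maps into $A$.

For a tuple of distinct primes with the Milnor numbers given by Proposition~\ref{prop:almost}, we have $Y_i(g)=1$ for $i\notin I_0$ and $Y_i(g)\in A$ for $i\in I_0$. The normal subgroup $A_0$ generated by the latter elements has dimension at most $|I_0||\Gamma|=2d(\Gamma)|\Gamma|^2$. Lemmas~\ref{lem:hom} and~\ref{lem:red}, applied to $G/A_0$, give a field $K\in\cS_\Q(\Gamma,\{I_i\})$ whose class group surjects onto $A/A_0$.

A configuration has positive measure. So in both cases the proportion of tuples in $\cP^n$ that occur as the ramified primes of a suitable field has a positive limit along the ultrafilter. The sequence of values of $M$ was arbitrary, so the lower limit of this proportion as $M\to\infty$ is positive. Since $|\cP|\gg M/\log M$, the theorem follows.
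\end{proof}

\begin{remark}\label{rmk:BM}
Fix an odd prime $p$. If \eqref{eq:bound} is attained in every type over $\Q$, then the types with $n=d(\Gamma)$ are nonempty. So every finite $p$-group $\Gamma$ has a tame realization with $d(\Gamma)$ ramified primes.

Conversely, assume that such realizations exist. Given a type, take $G$ and $c$ as in the proof above, and realize $E=F_{[n]}/P_{c+1}(F_{[n]})$ tamely with $n$ ramified primes. Inertia generators at these primes generate $E$, so they are the images of the $x_i$ under an automorphism of $E$. Hence some surjection $E\to G$ sends them to $g_1,\dots,g_n$, and Lemma~\ref{lem:red} gives equality in \eqref{eq:bound}. Thus attaining \eqref{eq:bound} in every type over $\Q$ is equivalent to the tame minimal ramification conjecture for $p$-groups.
\end{remark}

\end{document}
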